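\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\J#1#2#3{\{#1,#2,#3\}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\Sep{\mathfrak{S}}

\begin{document}

\title[Module-valued local triple derivations]{Local triple derivations from JB$^*$-triples into Banach triple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every local, and even every weak-local, triple derivation from a complex JB$^*$-triple into a Banach triple module is a triple derivation. We also determine the real JB$^*$-triples for which the same statement holds: they are the ones having no rank-one quotient of dimension greater than one. Neither result assumes continuity. Together they solve a problem posed by Burgos, Fern\'andez-Polo and Peralta.
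\end{abstract}

\maketitle

\section{Introduction}

A linear mapping is a \emph{local derivation} if its value at each point is also the value of some derivation at that point. R.V. Kadison \cite{Kad} showed that continuous local derivations from a von Neumann algebra into a dual bimodule are derivations. B.E. Johnson \cite{John} obtained the same conclusion for all C$^*$-algebras and all Banach bimodules, with no assumption of continuity.

The ternary theory begins with M. Mackey \cite{Mack}. Let $E$ be a JB$^*$-triple and let $X$ be a Banach triple $E$-module (see Subsection 1.1). A linear mapping $\delta:E\to X$ is a \emph{triple derivation} if
$$\delta\J abc=\J{\delta(a)}bc+\J a{\delta(b)}c+\J ab{\delta(c)}\qquad(a,b,c\in E).$$
A linear mapping $T:E\to X$ is a \emph{local triple derivation} if each $a\in E$ admits a triple derivation $\delta$ with $T(a)=\delta(a)$. It is a \emph{weak-local triple derivation} if each $a\in E$ and $\phi\in X^*$ admit a triple derivation $\delta$ with $\phi T(a)=\phi\delta(a)$.

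For $X=E$, continuous local triple derivations were shown to be triple derivations on JBW$^*$-triples in \cite{Mack} and on unital C$^*$-algebras in \cite{BFGP}. M. Burgos, F.J. Fern\'andez-Polo and A.M. Peralta \cite[Theorems 2.4 and 2.8]{BFP} then settled the case of arbitrary local triple derivations on a complex JB$^*$-triple. They left open the full counterpart of Johnson's theorem.

\begin{problem}\label{p1}{\rm\cite[Problem 2.7]{BFP}}
Must a continuous local triple derivation from a real or complex JB$^*$-triple into a Banach triple module be a triple derivation?
\end{problem}

Module-valued triple derivations can be discontinuous \cite{PR}. Thus the next question cannot be reduced to the previous one by an automatic continuity theorem.

\begin{problem}\label{p2}
For which real or complex JB$^*$-triples $E$ is every weak-local triple derivation from $E$ into a Banach triple $E$-module, continuous or not, a triple derivation?
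\end{problem}

The strongest earlier results known to us concern particular modules. Burgos, J.C. Cabello and Peralta \cite{BCP} treated weak-local triple derivations when $E$ is complex and $X=E$. M. Niazi and M.R. Miri \cite{NM} considered local triple derivations from a C$^*$-algebra into its iterated duals. For real $E$ and $X=E$, Fern\'andez-Polo, A. Molino and Peralta \cite{FMP} found a counterexample of rank one. They also gave a positive answer when $E^{**}$ contains no rank-one factor of type $I^{\mathbb C}$, $I^{\mathbb H}$ or $V^{\mathbb O}$. In a different direction, the non-linear problem of weak-2-local derivations on C$^*$-algebras has recently been solved in \cite{TX}.

This paper answers both problems. In Section 2 we show that, over either field, the weak-local triple derivations are exactly the linear mappings satisfying
\begin{equation}\label{cube}
T\J aaa=2\J{T(a)}aa+\J a{T(a)}a\qquad(a\in E)
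\end{equation}
(Theorem \ref{t cube}). We call such mappings \emph{cube derivations}. It follows that every complex JB$^*$-triple has the property in Problem \ref{p2} (Theorem \ref{t complex}). The compact tripotents of \cite{BFP} are replaced here by a functional calculus in two variables, which lets us adapt Johnson's use of spectral synthesis in the Varopoulos algebra. In Section 3 we prove that a real JB$^*$-triple has the property if, and only if, it has no rank-one quotient of dimension greater than one (Theorem \ref{t real}).

\subsection{Preliminaries}

A \emph{real Jordan triple} is a real vector space with a trilinear product which is symmetric in the outer variables and satisfies the Jordan identity
$$\J ab{\J xyz}=\J{\J abx}yz-\J x{\J bay}z+\J xy{\J abz}.$$
We write $L(a,b)x=\J abx$, $Q(a,b)x=\J axb$, $Q(a)=Q(a,a)$, $a^{[1]}=a$ and $a^{[n+2]}=Q(a)a^{[n]}$. Odd powers associate, and $\delta(a,b)=L(a,b)-L(b,a)$ is a triple derivation. Regarding the Jordan identity as a function of each of its variables in turn gives
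\begin{align}
[L(u,v),L(w,y)]&=L(\J uvw,y)-L(w,\J vuy),\label{j1}\\
L(\J uvw,y)&=L(w,v)L(u,y)+L(u,v)L(w,y)-Q(u,w)Q(y,v),\label{j2}\\
Q(y,\J uvw)&=L(w,v)Q(y,u)+L(u,v)Q(y,w)-Q(u,w)L(v,y),\label{j3}\\
L(u,v)Q(w,y)&+Q(w,y)L(v,u)=Q(\J uvw,y)+Q(w,\J uvy).\label{j4}
\end{align}

A \emph{complex JB$^*$-triple} is a complex Banach space with a continuous Jordan triple product, linear in the outer variables and conjugate linear in the middle one, such that each $L(a,a)$ is hermitian with non-negative spectrum and $\|a^{[3]}\|=\|a\|^3$. A \emph{real JB$^*$-triple} is a closed real subtriple of a complex one \cite{IKR}. Its complexification is a complex JB$^*$-triple, and its quotients by closed ideals are real JB$^*$-triples. Its bidual is a real JB$^*$-triple with separately weak$^*$ continuous product \cite{IKR,MP}.

The closed real subtriple generated by an element $a$ is isometrically isomorphic to $C_0(\mathrm{Sp}(a),\R)$, where the \emph{spectrum} $\mathrm{Sp}(a)$ lies in $(0,\|a\|]$ and $a$ corresponds to the identity function. Hence $f(a)$ is defined for every odd continuous $f:\R\to\R$. In particular, every element of a closed subtriple has a cube root in that subtriple.

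Elements $a,b$ are \emph{orthogonal}, $a\perp b$, if $L(a,b)=L(b,a)=0$. A non-zero real JB$^*$-triple has \emph{rank one} if it has no pair of non-zero orthogonal elements. Equivalently, $a^{[3]}\in\R a$ for all $a$.

For a tripotent $e=e^{[3]}$ in a real Jordan triple $E$, let $E_k(e)$ be the eigenspace of $L(e,e)$ for the eigenvalue $k/2$, and let $E^{\pm1}(e)$ be the eigenspace of $Q(e)$ for $\pm1$. Then
$$E=E_2(e)\oplus E_1(e)\oplus E_0(e),\qquad E_2(e)=E^1(e)\oplus E^{-1}(e),$$
and all these spaces are subtriples. We use the Peirce rules $\J{E_i(e)}{E_j(e)}{E_k(e)}\subseteq E_{i-j+k}(e)$ and $E_2(e)\perp E_0(e)$, and the fact that the Peirce projections of orthogonal tripotents commute \cite{Loos}. The operator $L(e,e)-Q(e)$ has range $E^{-1}(e)\oplus E_1(e)$ and is invertible on it. The space $E_2(e)$ is a Jordan algebra with product $x\circ y=\J xey$ and involution $Q(e)$. If $E$ is a real JB$^*$-triple, then $E^1(e)$ is a JB-algebra. Its projections are the tripotents $p\le e$.

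A \emph{Banach triple $E$-module} \cite{PR} is a Banach space $X$ with bounded $X$-valued products $\J abx=\J xba$ and $\J axb=\J bxa$ $(a,b\in E,\ x\in X)$ which make $E\oplus X$ a real Jordan triple. Products with two entries in $X$ are defined to be zero. In the complex case we take the products linear in the outer variables and conjugate linear in the middle one, so that $E$ is itself a module and derivations are complex linear. The convention of \cite{BFP,PR}, where derivations are conjugate linear, is recovered by replacing $X$ with its conjugate space.

By the Hahn--Banach theorem, $T$ is a weak-local triple derivation if, and only if, each $T(a)$ lies in the norm closure of the real subspace $\{\delta(a):\delta \text{ a triple derivation}\}$. For $x\in X$ and $a\in E$, the mapping $\delta(x,a):E\to X$ is a triple derivation, and
\begin{equation}\label{inner}
\delta(x,a)(a)=(L(a,a)-Q(a))x.
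\end{equation}

\section{Module-valued local triple derivations on JB$^*$-triples are triple derivations}

All function spaces below are real. Let $K=[-1,1]$, let $\F$ be the space of odd functions in $C(K)$, and let $\iota\in\F$ be the identity function. The Varopoulos algebra $V=C(K)\widehat\otimes C(K)$ is a regular Banach function algebra on $K\times K$. We denote the two coordinates by $s$ and $t$.

Call a function \emph{invariant} if it is unchanged by $(s,t)\mapsto(t,s)$ and by $(s,t)\mapsto(-s,-t)$. Let $\mathbb E$ be the average over the group of order four generated by these two maps. The invariant polynomials form the polynomial algebra $\R[s^2+t^2,st]$. For odd $f,g$ put
$$l_{f,g}=\tfrac12\big(f(s)g(s)+f(t)g(t)\big),\qquad q_{f,g}=\tfrac12\big(f(s)g(t)+g(s)f(t)\big),$$
$$m_f=2l_{f,f}+q_{f,f}=f(s)^2+f(s)f(t)+f(t)^2.$$
We begin with a standard algebraic fact.

\begin{lemma}\label{l alg}
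Let $z$ be an element of a real Jordan triple. There is a unital homomorphism $\pi$ from the invariant polynomials into the linear operators on the triple such that
$$L(f(z),g(z))=\pi(l_{f,g}),\qquad Q(f(z),g(z))=\pi(q_{f,g})$$
for all odd polynomials $f,g$.
\end{lemma}

\begin{proof}
Write $L=L(z,z)$ and $Q=Q(z)$. By \eqref{j3} and \eqref{j4},
$$LQ+QL=2Q(z,z^{[3]})=4LQ-2QL,$$
so $L$ and $Q$ commute. Define $\pi$ by $\frac12(s^2+t^2)\mapsto L$ and $st\mapsto Q$. For odd $k,n$, the identities \eqref{j2}, \eqref{j3} and \eqref{j1} give
\begin{align*}
L(z^{[k+2]},z^{[n]})&=2L(z,z^{[k]})L(z,z^{[n]})-Q\,Q(z^{[n]},z^{[k]}),\\
Q(z^{[n]},z^{[k+2]})&=2L(z,z^{[k]})Q(z^{[n]},z)-Q\,L(z^{[k]},z^{[n]}),\\
L(z,z^{[k+2]})&=L(z^{[3]},z^{[k]})-[L,L(z,z^{[k]})].
\end{align*}
The corresponding polynomials $l$ and $q$ satisfy the same relations. The result follows by induction on the total degree.
\end{proof}

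Our next step makes the calculus continuous and embeds $X$ in an associative bimodule.

\begin{lemma}\label{l calc}
Let $X$ be a Banach triple module over a real JB$^*$-triple $E$, and let $a\in E$ with $\|a\|\le1$. There is a bounded linear mapping $\Pi:V\to B(X)$, with commutative range and $\Pi(1)=Id$, such that
$$\Pi(l_{f,g})=L(f(a),g(a)),\qquad \Pi(q_{f,g})=Q(f(a),g(a))\qquad(f,g\in\F),$$
and $\Pi(\psi\varphi)=\Pi(\psi)\Pi(\varphi)$ whenever $\psi$ is invariant. Moreover, there are a unital Banach $V$-module $Y$ and bounded linear mappings $j:X\to Y$ and $\rho:Y\to X$ such that
$$j(\Pi(\psi)x)=\psi\, j(x)\quad(\psi\text{ invariant}),\qquad \rho(\varphi\, j(x))=\Pi(\varphi)x\quad(\varphi\in V).$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{l alg} to $a\in E\oplus X$, restrict the operators to $X$, and put $\Pi=\pi\circ\mathbb E$ on polynomials. We claim that $\|\Pi(f(s)g(t))\|\le c\|f\|\|g\|$ for some constant $c$ and all polynomials $f,g$. We may assume that each of $f,g$ is even or odd. If both are odd, the operator is $Q(f(a),g(a))$. If their parities differ, it is zero. If both are even, it equals $2\Lambda(f)\Lambda(g)-\Lambda(fg)$, where $\Lambda(h)=\pi\big(\frac12(h(s)+h(t))\big)$.

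It thus suffices to bound $\Lambda$ on even polynomials $h$. Since $\Lambda(1)=Id$, we may assume $h=\iota k$ with $k$ odd. Choose odd polynomials $e_n$ with $\|e_n\|\le1$ which tend to the sign function uniformly on compact subsets of $K\setminus\{0\}$. Then
$$L\big((e_nh)(a),e_n(a)\big)=\Lambda(e_n^2h)=L\big(a,(e_n^2k)(a)\big)\longrightarrow L(a,k(a))=\Lambda(h).$$
The left-hand side has norm at most a constant times $\|h\|$, which proves the claim. So $\Pi$ extends to $V$, and its stated properties follow by density.

Finally, take $Y=B(V,X)$ with the action $(\psi y)(\varphi)=y(\psi\varphi)$. Set $j(x)(\varphi)=\Pi(\varphi)x$ and $\rho(y)=y(1)$.
\end{proof}

The following lemma is an approximate form of Johnson's result on local multipliers \cite{John}. For bounded mappings, results of this kind appear in \cite{Sam}. Unbounded mappings are handled by the usual gliding hump.

\begin{lemma}\label{l mult}
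Let $I$ be a compact interval, $Z$ a unital Banach $C(I)$-module, and $R:C(I)\to Z$ a linear mapping with $R(f)\in\overline{fZ}$ for all $f$. Then $R(f)=fR(1)$ for all $f$.
\end{lemma}

\begin{proof}
Subtracting $f\mapsto fR(1)$, we may assume $R(1)=0$. Then $R(f)\in\overline{(f-\lambda)Z}$ for all $\lambda\in\R$. Hence $uR(f)=0$ if $f$ is constant on $\operatorname{supp}u$. By splitting $u$, the same holds if $f$ takes only finitely many values on $\operatorname{supp}u$.

Suppose first that $R$ is bounded, and fix $\varepsilon>0$. Write $1=\theta_1+\theta_2$ on $\R$, where $\theta_1,\theta_2\ge0$ are continuous, $\theta_1$ vanishes near $\varepsilon\mathbb Z$, and $\theta_2$ vanishes near $\varepsilon(\mathbb Z+\frac12)$. Choose continuous $\chi_i:\R\to\R$ with $|\chi_i(x)-x|\le\varepsilon$ which are locally constant on $\operatorname{supp}\theta_i$. Then $\theta_i(f)R(\chi_i(f))=0$, so
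$$R(f)=\sum_{i=1}^2\theta_i(f)\,R(f-\chi_i(f)).$$
Letting $\varepsilon\to0$ gives $R=0$. In the general case, this argument shows that for each $u\in C(I)$ the mapping $uR$ is either zero or unbounded.

Let $\Sigma$ be the set of points each of whose neighbourhoods contains the support of some $u$ with $uR\ne0$. Suppose $\Sigma$ is infinite. Then there are disjoint open sets $U_n$ and norm-one functions $u_n$, supported in $U_n$, with $u_nR$ unbounded. As $u_nR(f)$ depends only on the restriction of $f$ to $\operatorname{supp}u_n$, we can choose $f_n$ supported in $U_n$ with $\|f_n\|\le2^{-n}$ and $\|u_nR(f_n)\|\ge n$. For $f=\sum f_n$ we get $\|u_nR(f)\|\ge n$ for all $n$, which is absurd. So $\Sigma$ is finite.

By a partition of unity and density, $uR=0$ whenever $u$ vanishes on $\Sigma$. For $\tau\in\Sigma$, choose $u_\tau$ equal to $1$ at $\tau$ and to $0$ on the rest of $\Sigma$. The element $u_\tau R(f)$ is annihilated by the ideal $M_\tau$ of functions vanishing at $\tau$, and it lies in $\overline{M_\tau Z}$. Since $M_\tau$ has a bounded approximate identity, this element is zero. Hence $R(f)=\sum_\tau u_\tau R(f)=0$.
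\end{proof}

Fix a smooth compactly supported function $\psi$ on $\R$ which equals $1$ near $0$. Let $r$ be a linear form in $s,t$ and let $\chi$ be smooth with compact support. The formula $\chi(\alpha s+\beta t)=\int\widehat\chi(x)e^{ix\alpha s}e^{ix\beta t}dx$ shows that $\chi(r)\in V$, with a bound independent of $r$. Applying this to $\psi(x)$ and to $x\psi(x)$, we see that $(\psi(nr))_n$ is bounded in $V$ and that $\|r\psi(nr)\|_V\to0$. Therefore, in any Banach $V$-module $Y$,
\begin{equation}\label{syn}
\psi(nr)y\to0\qquad(y\in\overline{rY}).
\end{equation}
For closed sets $C,D\subseteq K$, let $Y(C,D)$ be the closed span of the elements $u(s)y$ and $v(t)y$, where $y\in Y$, $u|_C=0$ and $v|_D=0$.

\begin{proposition}\label{p key}
Let $Y$ be a unital Banach $V$-module and let $S:\F\to Y$ be a linear mapping such that
\begin{equation}\label{H}
S(f)\in Y(C,D)\quad\text{whenever $f$ is constant on $C\cup D$.}
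\end{equation}
Then $S(\iota)\in\overline{(s-t)Y}$ and $S(\iota^3)=(s^2+st+t^2)S(\iota)$.
\end{proposition}

\begin{proof}
Put $\Phi=S(\iota^3)-(s^2+st+t^2)S(\iota)$. We study $\Phi$ first away from the four lines $s=0$, $t=0$, $s=\pm t$, and then on them. In each quotient $Z$ of $Y$, we write $\bar S$ for the mapping induced by $S$.

\emph{Step 1.} Let $C,D\subseteq K$ be closed intervals such that $C\times D$ misses the four lines. The sets $\pm C$, $\pm D$, $\{0\}$ are disjoint, so restriction maps $\F$ onto $C(C)\oplus C(D)$. The quotient $Z=Y/Y(C,D)$ is a module over $C(C)$, acting in the variable $s$, and over $C(D)$, acting in $t$. By \eqref{H}, $\bar S(f)$ depends only on the two restrictions, say $\bar S(f)=S_1(f|_C)+S_2(f|_D)$.

Applying \eqref{H} to $D$ and the zero set of $g\in C(C)$ gives $S_1(g)\in\overline{g(s)Z}$. The same holds for $S_2$. By Lemma \ref{l mult}, $\bar S(f)=f(s)z_1+f(t)z_2$ for some $z_1,z_2\in Z$. Taking $f=1$ on $C\cup D$ gives $z_1+z_2=0$. Thus $\bar S(f)=(f(s)-f(t))z_1$, and so $\Phi\in Y(C,D)$. Consequently
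\begin{equation}\label{rect}
u(s)v(t)\Phi=0\qquad(\operatorname{supp}u\subseteq C,\ \operatorname{supp}v\subseteq D).
\end{equation}

\emph{Step 2.} We show that $\Phi\in\overline{rY}$ for $r=s,\,t,\,s+t,\,s-t$. By symmetry we may omit $r=s$. On $Z=Y/\overline{rY}$, a function $g(t)$ acts as $g(0)$, $g(-s)$ or $g(s)$, respectively. For $g\in\F$, apply \eqref{H} with $C=D=g^{-1}(0)$. This gives $\bar S(g)\in\overline{|g(s)|Z}$. So, for fixed $f\in\F$, Lemma \ref{l mult} applies to $h\mapsto\bar S(hf)$ on the algebra of even functions, which we identify with $C[0,1]$. We obtain
\begin{equation}\label{even}
\bar S(hf)=h(s)\bar S(f)\qquad(h\text{ even},\ f\in\F).
\end{equation}
In particular $\bar S(\iota^3)=s^2\bar S(\iota)$. This settles $r=t$ and $r=s+t$, since in those cases $s^2+st+t^2$ acts as $s^2$.

Now let $r=s-t$. Let $h$ be even and zero on $[-\varepsilon,\varepsilon]$, and let $e\in\F$ equal $1$ on $[\varepsilon,1]$. Apply \eqref{H} to $e$ with $C=D=[\varepsilon,1]$, and again with $C=D=[-1,-\varepsilon]$. It follows that $h(s)\bar S(e)=0$. By \eqref{even},
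$$h(s)\bar S(\iota)=\bar S(h|\iota|e)=|s|h(s)\bar S(e)=0.$$
As $\bar S(\iota)\in\overline{|s|Z}$, we conclude that $\bar S(\iota)=0$, and hence $\bar S(\iota^3)=0$. This proves the first assertion and completes Step 2.

\emph{Step 3.} Let $w_n=\prod_r(1-\psi(nr))$, the product being over the four forms. By Step 2 and \eqref{syn}, $w_n\Phi\to\Phi$. On the other hand, $w_n$ vanishes near the four lines. Take a partition of unity $(u_i)$ on $K$ supported in sufficiently short intervals. Then each $w_nu_i(s)u_k(t)$ either is zero or annihilates $\Phi$ by \eqref{rect}. So $w_n\Phi=0$ for all $n$, and $\Phi=0$.
\end{proof}

\begin{theorem}\label{t cube}
Let $E$ be a real or complex JB$^*$-triple, $X$ a Banach triple $E$-module and $T:E\to X$ a linear mapping. The following are equivalent:
\begin{enumerate}[$(a)$]
\item $T$ is a weak-local triple derivation;
\item $T(a)\in\overline{(L(a,a)-Q(a))X}$ for every $a\in E$;
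\item $T$ is a cube derivation.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(b)\Rightarrow(a)$ follows from \eqref{inner}. We show that each of $(a)$ and $(c)$ implies both $(b)$ and $(c)$. Regard $E$ and $X$ as real spaces, fix $a$ with $\|a\|\le1$, and use the notation of Lemma \ref{l calc}. Put $S(f)=jT(f(a))$.

Assume $(c)$, so that $S(f^3)=m_fS(f)$ for all $f\in\F$. We verify \eqref{H}. If $f$ vanishes on $C\cup D$, then so does $g=f^{1/3}$, and $S(f)=m_gS(g)\in Y(C,D)$. If $f=\lambda\ne0$ on $C\cup D$, then $f^3-\lambda^2f$ vanishes there. Modulo $Y(C,D)$ we then have
$$\lambda^2S(f)\equiv S(f^3)=m_fS(f)\equiv3\lambda^2S(f),$$
so $S(f)\in Y(C,D)$. Thus \eqref{H} holds under $(c)$, and in particular for every triple derivation. Since $Y(C,D)$ is closed, it also holds under $(a)$.

Proposition \ref{p key} therefore applies in both cases. Applying $\rho$ to its second conclusion gives \eqref{cube}. Next, write $1-\psi(n(s-t))=(s-t)^2\nu_n$. Here $\nu_n$ is a smooth function of $s-t$, so $\nu_n\in V$. By the first conclusion and \eqref{syn},
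$$T(a)=\lim_n\rho\big((s-t)^2\nu_n\,jT(a)\big)=\lim_n2(L(a,a)-Q(a))\Pi(\nu_n)T(a).$$
This is $(b)$.
\end{proof}

Given a linear mapping $T:E\to X$, we define its \emph{defect} by
$$B(a,b,c)=T\J abc-\J{T(a)}bc-\J a{T(b)}c-\J ab{T(c)}.$$
The first main result is now immediate.

\begin{theorem}\label{t complex}
Every weak-local triple derivation, and hence every local triple derivation, from a complex JB$^*$-triple into a Banach triple module is a triple derivation.
\end{theorem}

\begin{proof}
The defect is symmetric and linear in the outer variables and conjugate linear in the middle one. By Theorem \ref{t cube}, $B(a,a,a)=0$ for all $a$. Replacing $a$ by $a+\lambda b$ and taking the coefficient of $\bar\lambda$ gives $B(a,b,a)=0$. Hence $B=0$.
\end{proof}

\begin{remark}
In \cite[\S2]{FMP} it is left open whether every cube derivation on a real JB$^*$-triple is a local triple derivation. Theorem \ref{t cube} shows that it is always weak-local, but it need not be local.

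Let $S$ be a real linear cube derivation of $\mathbb C^2$ which is not a triple derivation \cite[Example 2.4]{FMP}. Let $T$ act pointwise by $S$ on the real JB$^*$-triple $E=C([0,1],\mathbb C^2)$. Choose a curve $\gamma$ on $[1,\infty)$ each of whose tails is dense in the unit sphere of $\mathbb C^2$, and put $a(t)=t\gamma(1/t)$, $a(0)=0$. Taking cube roots shows that a triple derivation $\delta$ of $E$ preserves closed ideals. So $\delta(b)(t)=D_t(b(t))$ for a continuous family $(D_t)$ of triple derivations of $\mathbb C^2$. The equality $\delta(a)=T(a)$ would force $D_0=S$, which is impossible.
\end{remark}

\section{Module-valued local triple derivations on real JB$^*$-triples}

In this section $E$ is a real JB$^*$-triple. We first show that every rank-one triple other than $\R$ is an obstruction. The first case in the proof is essentially the example of \cite{FMP}. The other two cases cover the triples for which \cite{FMP} gives a positive answer when $X=E$.

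\begin{proposition}\label{p ex}
Let $C$ be a real JB$^*$-triple of rank one with $\dim C>1$. There is a continuous local triple derivation from $C$ into a Banach triple $C$-module which is not a triple derivation.
\end{proposition}

\begin{proof}
We have $a^{[3]}=\|a\|^2a$ for all $a$. Taking coordinates in a two-dimensional subspace shows that $\|a\|^2$ is a quadratic form there. So $C$ is a Hilbert space. Differentiation gives
$$(2L(a,a)+Q(a))x=\|a\|^2x+2\langle x,a\rangle a.$$
Hence, for each unit vector $e$, we have $C^1(e)=\R e$, $C_0(e)=0$, and $C^{-1}(e)\oplus C_1(e)$ is the Hilbert space complement of $e$.

The conditions $C^{-1}(e)=0$ and $C_1(e)=0$ read $Q(e)^2=Q(e)$ and $Q(e)^2=Id$. They define disjoint closed subsets of the unit sphere, which is connected. So one of three cases occurs. In each of them we find a bounded cube derivation $T$, a unit vector $e$ and $y\in C$ with $T(e)=0$ and $TQ(e)y\ne Q(e)Ty$. Such a $T$ is not a triple derivation.

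\emph{Case 1: for some $e$ there are unit vectors $y\in C^{-1}(e)$ and $z\in C_1(e)$.} Take $X=C$ and $T=\langle\cdot,y\rangle z-\langle\cdot,z\rangle y$. As $T$ is skew, it is a cube derivation. Also $T(e)=0$ and $TQ(e)y-Q(e)Ty=-z$.

\emph{Case 2: $C^{-1}(e)=0$ for all $e$.} Then $\J aba=\langle a,b\rangle a$. Let $X=iC$, a submodule of the complexification of $C$. On $X$ we have $2L(a,a)+Q(a)=\|a\|^2Id$, so every linear mapping into $X$ is a cube derivation. Take orthonormal vectors $e,y$ and $T=\langle\cdot,y\rangle ie$. Then $TQ(e)y=0$ and $Q(e)Ty=-ie$.

\emph{Case 3: $C_1(e)=0$ for all $e$.} Then $\J aba=2\langle a,b\rangle a-\|a\|^2b$. Let $X$ be the antisymmetric Fock space of $C$, and let $c(a)$ be the sum of the creation and annihilation operators of $a$. Thus $c(a)$ is self-adjoint, $c(a)^2=\|a\|^2Id$, and $c\J aba=c(a)c(b)c(a)$. Regard $X$ as a $B(X)$-bimodule with zero right action. This makes it a Banach triple $C$-module with $\J abx=\frac12c(a)c(b)x$ and $\J axb=0$. Again every linear mapping into $X$ is a cube derivation. Take orthonormal vectors $e,y$ and $T=\langle\cdot,y\rangle x_0$ with $x_0\neq0$. Then $TQ(e)y=-x_0$ and $Q(e)Ty=0$.

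Finally, every unit vector $e$ is a tripotent, so $L(e,e)-Q(e)$ has closed range in $X$. By Theorem \ref{t cube}$(b)$ and \eqref{inner}, $T$ is a local triple derivation.
\end{proof}

For the converse we need three identities satisfied by the defect.

\begin{lemma}\label{l defect}
The defect $B$ of a cube derivation $T:E\to X$ satisfies
\begin{equation}\label{B}
B(a,b,c)=B(c,b,a),\quad B(a,a,a)=0,\quad B(a^{[5]},a,x)=B(a^{[3]},a^{[3]},x).
\end{equation}
\end{lemma}

\begin{proof}
Only the last identity needs proof. Define $\theta:E\to E\oplus X$ by $\theta(a)=a+T(a)$, so that
\begin{equation}\label{theta}
B(a,b,c)=\theta\J abc-\J{\theta a}{\theta b}{\theta c}.
\end{equation}
The mapping $\theta$ preserves cubes. By polarisation it preserves $2\J aab+\J aba$, and taking $b=a^{[3]}$ shows that it preserves fifth powers. By Lemma \ref{l alg}, $L(z^{[5]},z)=L(z^{[3]},z^{[3]})$ for both $z=a$ and $z=\theta a$. Now apply \eqref{theta}.
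\end{proof}

The first two identities in \eqref{B} imply, by polarisation, that
\begin{equation}\label{cyc}
B(a,b,c)+B(b,c,a)+B(c,a,b)=0.
\end{equation}
The module plays no role in the next result.

\begin{proposition}\label{p form}
Suppose that $E$ has no rank-one quotient of dimension greater than one. Let $\beta$ be a real trilinear form on $E$ satisfying the identities \eqref{B}. If $\beta$ is bounded, or if every element of $E$ has finite spectrum, then $\beta=0$.
\end{proposition}

\begin{proof}
If every element has finite spectrum, put $W=E$. In that case each element $a$ is a finite linear combination of orthogonal tripotents in the subtriple it generates. Also, every orthogonal family of non-zero tripotents is finite, since otherwise some $\sum2^{-n}e_n$ would have infinite spectrum.

Otherwise $\beta$ is bounded, and we put $W=E^{**}$. Every bounded operator $E\to E^*$ is weakly compact, by \cite{CIL} and complexification. So the two iterated weak$^*$ limits of any bounded bilinear form on $E$ agree. Interchanging adjacent limits, we see that the six iterated-limit extensions of $\beta$ to $W$ coincide. Each is weak$^*$ continuous in its outermost variable, so $\beta$ has a separately weak$^*$ continuous extension to $W$. The identities \eqref{B} pass to this extension, because their full polarisations are separately weak$^*$ continuous. By spectral theory, each element of a weak$^*$ closed subtriple of $W$ is a norm limit of linear combinations of orthogonal tripotents in that subtriple.

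In either case, a linear condition imposed by $\beta$ on a Peirce subspace need only be checked on its tripotents. Write $\beta_a=\beta(a,\cdot,a)$.

\emph{Step 1: orthogonality.} Let $e,f$ be orthogonal tripotents. Put $a=\lambda e+\mu f$ in the last identity of \eqref{B}. The coefficient of $\lambda^5\mu$ gives $\beta(e,f,\cdot)=0$. By symmetry and \eqref{cyc}, $\beta$ vanishes whenever one argument is a tripotent $e$ and another lies in $W_0(e)$. In particular,
\begin{equation}\label{add}
\beta_{e+f}=\beta_{e-f}=\beta_e+\beta_f .
\end{equation}
For a tripotent $p\le e$ we get $\beta_e(p)=\beta_p(p)+\beta_{e-p}(p)=0$. So $\beta_e$ vanishes on $W^1(e)\oplus W_0(e)$.

Let $D=\delta(x,b)$. Linearising \eqref{B} shows that the form
$$\beta(D\cdot,\cdot,\cdot)+\beta(\cdot,D\cdot,\cdot)+\beta(\cdot,\cdot,D\cdot)$$
also satisfies \eqref{B}. It therefore vanishes at $(e,y,e)$ for $y\in W_0(e)$, which means that $\beta_e(Dy)=0$. If $x\in W_1(e)$ and $b\in W_0(e)$, the Peirce rules give $Dy=\J xby$. Thus
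\begin{equation}\label{100}
\beta_e\J{W_1(e)}{W_0(e)}{W_0(e)}=0.
\end{equation}

\emph{Step 2: trangles.} Borrowing a term from grid theory \cite{Neh}, we call $(e,u,f)$ a \emph{trangle} if $e,f$ are orthogonal tripotents and $u\in W^1(e+f)\cap W_1(e)$ satisfies $u\circ u=e+f$ in the JB-algebra $W^1(e+f)$. We claim that in this case $\beta_e=0$. By Step 1, we need only consider $W_1(e)$ and $W^{-1}(e)$.

We first record two facts about an arbitrary tripotent $g$. For $m\in W_2(g)$, let $R_g(m)$ be the restriction of $2L(m,g)$ to $W_1(g)$. By \eqref{j2} and the Peirce rules, $R_g$ is a unital Jordan homomorphism, and $L(g,m)=L(Q(g)m,g)$ on $W_1(g)$.

Now $W_1(e)$ is the sum of its intersections with $W_1(f)$ and $W_0(f)$. An element $x$ of the first intersection equals $2\J xff$, so $\beta_e(x)=0$ by \eqref{100}. Let $x$ lie in the second. Put $g=e+f$ and $y=R_g(u)x$. We have $R_g(e)x=x$ and $e\circ u=u/2$. Hence $R_g(e)y=0$, that is, $y\in W_0(e)$. Then
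$$x=R_g(u)^2x=2\J ugy=2\J ufy,$$
and again $\beta_e(x)=0$ by \eqref{100}.

Next let $v$ be a tripotent in $W^{-1}(e)$. In the Jordan algebra $W_2(e)$ we have $v^3=-v$. So $p=-v^2$ is a tripotent with $p\le e$ and $v\perp e-p$. The derivation $D=\delta(v,e)$ satisfies
$$Dp=2v,\qquad Dv=-2p,\qquad D(e-p)=Df=0.$$
On $W_1(e)$ it equals $R_e(v)$, so $D^3=-D$ there. The automorphism $\exp(\tau D)$ therefore carries $(e,u,f)$ to a trangle $(e_\tau,u_\tau,f)$, where
$$e_\tau=(e-p)+p\cos2\tau+v\sin2\tau,\qquad u_\tau=w_0+w_1\cos\tau+w_2\sin\tau$$
for some $w_0,w_1,w_2\in W$.

Applying \eqref{add} to the orthogonal tripotents $\frac12(e_\tau+f\pm u_\tau)$ gives $\beta_{u_\tau}=\beta_{e_\tau}+\beta_f$. The left-hand side is a trigonometric polynomial in $\tau$ of degree at most $2$. On the right, the coefficient of $\cos4\tau$ is $\frac12(\beta_p-\beta_v)$. So $\beta_p=\beta_v$, and
$$\beta_e(v)=\beta_p(v)+\beta_{e-p}(v)=\beta_v(v)=0.$$
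This proves the claim.

\emph{Step 3: tripotents without trangles.} Let $e\ne0$ be a tripotent such that no non-zero $p\le e$ is the first member of a trangle. We show that $W=W^1(e)\oplus W_0(e)$, so that $\beta_e=0$ by Step 1.

Let $p\le e$, and let $f$ be a tripotent orthogonal to $p$. We claim that $W_1(p)\cap W_1(f)=0$. This space lies in $W_2(p+f)$. It is invariant under $Q(p+f)$, and this operator changes sign on it when $f$ is replaced by $-f$. So if the claim fails, we may assume that the subtriple $W^1(p+f)\cap W_1(p)$ contains a non-zero tripotent $u$. In the JB-algebra $W^1(p+f)$ we then have $u^2=p'+f'$, with projections $p'\le p$ and $f'\le f$. Moreover $p'\circ u=p\circ u=u/2$. Thus $p'\ne0$ and $(p',u,f')$ is a trangle, a contradiction.

Since $W_2(f)\subseteq W_0(p)$, the claim gives $W_1(p)\subseteq W_0(f)$ for every tripotent $f\in W_0(p)$. So $W_2(p)\oplus W_1(p)$ is the orthogonal complement of $W_0(p)$, and $W$ is the $\ell_\infty$-sum of these two ideals. Let $\pi_p$ be the projection onto the first one.

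Taking $f=e-p$ in the claim shows that every projection of $W^1(e)$ is central. Hence $W^1(e)\cong C(\Omega)$ with $\Omega$ compact and totally disconnected. For $\omega\in\Omega$, let $N_\omega$ be the norm closure of the directed union of the ideals $W_0(p)$ with $p(\omega)=1$. Then
\begin{equation}\label{cap}
\bigcap_{\omega\in\Omega}N_\omega=W_0(e).
\end{equation}
Indeed, let $x$ lie in the intersection and let $\varepsilon>0$. By compactness, $e$ is a finite orthogonal sum of projections $p_i$ with $\|\pi_{p_i}x\|<\varepsilon$. Thus $\|\pi_ex\|=\max_i\|\pi_{p_i}x\|<\varepsilon$.

Let $C=W/N_\omega$ and let $\bar e$ be the image of $e$. Then $C_0(\bar e)=0$ and $C^1(\bar e)=\R\bar e$. If $C\ne0$, consider the mapping
$$\R\times\big(C^{-1}(\bar e)\oplus C_1(\bar e)\big)\to C,\qquad(\lambda,y)\mapsto\lambda\exp(\delta(y,\bar e))\bar e.$$
Its derivative at $(1,0)$ is $(\lambda,y)\mapsto\lambda\bar e+(L(\bar e,\bar e)-Q(\bar e))y$, which is invertible. So the multiples of tripotents contain a non-empty open subset of $C$. On this set,
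$$\phi_1(a^{[3]})\phi_2(a)=\phi_2(a^{[3]})\phi_1(a)\qquad(\phi_1,\phi_2\in C^*).$$
Being polynomial, this identity holds on all of $C$. Thus $a^{[3]}\in\R a$ for every $a\in C$.

It follows that $E/(E\cap N_\omega)$ is zero or has rank one. By hypothesis its dimension is at most one. Now \eqref{cap} gives $\J abc-\J bac\in W_0(e)$ for all $a,b,c\in E$. By separate weak$^*$ continuity, the same holds for $a,b,c\in W$. Taking $b=c=e$ yields $W^{-1}(e)\oplus W_1(e)=0$, as required.

\emph{Step 4.} Let $e$ be any tripotent. Choose a maximal orthogonal family of non-zero tripotents $e_i\le e$, each of which is the first member of a trangle. By Steps 1 and 2, and by separate weak$^*$ continuity if the family is infinite, $\beta_{\sum e_i}=0$. The tripotent $e-\sum e_i$ is zero or is covered by Step 3. Hence $\beta_e=0$. By Step 1, $\beta_a=0$ for every linear combination $a$ of orthogonal tripotents, and so for every $a\in W$. Therefore $\beta=0$.
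\end{proof}

\subsection{Discontinuous mappings}

Proposition \ref{p form} already disposes of continuous cube derivations. For the general case we study the annihilator of the separating space, as J.R. Ringrose \cite{Ring} and Peralta and B. Russo \cite{PR} did for derivations. An additional difficulty here is that the separating space is not known in advance to be a submodule.

The \emph{separating space} $\Sep$ of a linear mapping $T:E\to X$ is the closed subspace of all limits $\lim T(x_n)$ with $x_n\to0$. We use three known facts. The first two are in \cite[\S5.2]{Dal}, and the second goes back to \cite{JS}. The third is \cite[Proposition 1.3]{BC}. All three pass to real spaces by complexification.
\begin{enumerate}[(F1)]
\item If $N\supseteq\Sep$ is a closed subspace, then $T$ induces a bounded mapping $E\to X/N$.
\item Let $A_n\in B(E)$ and $R_n\in B(X)$ be such that each $TA_n-R_nT$ is bounded. Then the sequence $\overline{R_1\cdots R_n\Sep}$ is eventually constant.
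\item A closed subspace $J$ of $E$ with $\J EJJ\subseteq J$ is an ideal.
\end{enumerate}
We say that $d\in E$ \emph{annihilates} $\xi\in X$ if $\J dy\xi=\J yd\xi=\J d\xi y=0$ for all $y\in E$.

\begin{lemma}\label{l sep}
Let $T:E\to X$ be a cube derivation. Let $J$ be the set of elements of $E$ annihilating all of $\Sep$, and let $N$ be the set of elements of $X$ annihilated by all of $J$. Then:
\begin{enumerate}[$(a)$]
\item $J$ is a closed ideal, and $N$ is a closed submodule containing $\Sep$;
\item every element of $E/J$ has finite spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the commutator in \eqref{j1} is antisymmetric, we have
\begin{equation}\label{cubes}
\begin{aligned}
L(d^{[3]},\xi)&=2L(d,\J dd\xi)-L(\J d\xi d,d),\\
L(\xi,d^{[3]})&=2L(\J dd\xi,d)-L(d,\J d\xi d).
\end{aligned}
\end{equation}

$(a)$ Clearly $J$ and $N$ are closed subspaces and $\Sep\subseteq N$. Let $a,b\in J$, $y,w\in E$ and $\xi\in\Sep$. Then $L(y,a)\xi=L(a,y)\xi=0$. Apply $L(y,a)$ to the zero products $\J bw\xi$ and $\J b\xi w$, and apply $L(a,y)$ to $\J wb\xi$. The Jordan identity shows that $\J yab$ annihilates $\xi$. By (F3), $J$ is an ideal.

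Now let $d\in J$, $\xi\in N$ and $y,z,w\in E$. Apply $L(y,z)$ to $\J dw\xi$ and $\J wd\xi$, and apply $L(z,y)$ to $\J d\xi w$. As $J$ is an ideal, we obtain $L(y,z)\xi\in N$. For $\eta=\J y\xi z$, the Jordan identity then gives
\begin{align*}
\J dw\eta&=L(y,\xi)\J dwz-\J{L(y,\xi)d}wz+\J d{L(\xi,y)w}z=0,\\
\J d\eta d&=2\J{L(\xi,y)d}zd-L(\xi,y)\J dzd=0.
\end{align*}
Every element of $J$ is a cube in $J$, so \eqref{cubes} shows that $\eta\in N$.

$(b)$ Put $M(u,v)=L(u,v)+L(v,u)+Q(u,v)$, acting on $E$ or on $X$. Polarising \eqref{cube} shows that $TM(u,v)-M(u,v)T$ is bounded. In particular $M(u,v)\Sep\subseteq\Sep$.

Suppose that $\|a\|\le1$ and that $\mathrm{Sp}(a+J)$ is infinite. Choose points $\lambda_k\in\mathrm{Sp}(a+J)$ and norm-one functions $v_k\in\F$ with disjoint supports, such that $v_k=1$ on a closed interval $I_k$ which is a neighbourhood of $\lambda_k$ in $(0,1]$. Let $f_n=\sum_{k\ge n}2^{-k}v_k$. With $\Pi$ as in Lemma \ref{l calc}, put
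$$R_n=M(f_n(a),f_n(a))=\Pi(m_{f_n}).$$
By (F2), there is $p$ such that $\overline{R_1\cdots R_n\Sep}=\overline{R_1\cdots R_p\Sep}$ for all $n\ge p$. Set $I=I_p\cup(-I_p)$ and $\Delta=(I\times K)\cup(K\times I)$.

Let $\varphi\in V$ be invariant and vanish outside $\Delta$. We claim that
\begin{equation}\label{cancel}
\Pi(\varphi m_{f_n})\Sep=0\ \text{ for some }n>p\quad\Longrightarrow\quad\Pi(\varphi)\Sep=0.
\end{equation}
Indeed, by commutativity $\Pi(\varphi)$ vanishes on $R_1\cdots R_n\Sep$, and hence on $R_1\cdots R_p\Sep$. Since $m_f\ge\frac34\max\{f(s)^2,f(t)^2\}$, the function $\mu=m_{f_1}\cdots m_{f_p}$ is strictly positive on $\Delta$. By regularity there is $\nu\in V$ with $\mu\nu=1$ on $\Delta$. Thus $\Pi(\varphi)=\Pi(\nu)\Pi(\varphi)R_1\cdots R_p$, which proves \eqref{cancel}.

Let $u\in\F$ vanish outside $I$. For $k>p$ we have $q_{u,v_k}m_{f_{k+1}}=0$, so \eqref{cancel} gives $\Pi(q_{u,v_k})\Sep=0$. Summing over $k$, we get $\Pi(q_{u,f})\Sep=0$ for $f=f_{p+1}$. Since $uf=0$,
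$$l_{u,u}m_f=2q_{u,f}^2,\qquad q_{u,u}m_f=0.$$
Using \eqref{cancel} again, we find $L(d,d)\Sep=Q(d)\Sep=0$ for $d=u(a)$.

The set $P$ of all such elements $d$ is closed under cube roots. So \eqref{cubes} gives $\J d\xi y=\J yd\xi=0$ for $d\in P$, $\xi\in\Sep$ and $y\in E$. Hence $\J dy\xi=M(d,y)\xi\in\Sep$, and \eqref{j3} yields
$$\J\xi y{d^{[3]}}=2L(d,d)\J\xi yd-Q(d)\J d\xi y=0.$$
Therefore $P\subseteq J$. But $u(a)\notin J$ when $u(\lambda_p)\ne0$, a contradiction.
\end{proof}

We can now complete the solution of Problems \ref{p1} and \ref{p2}.

\begin{theorem}\label{t real}
For a real JB$^*$-triple $E$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item every weak-local triple derivation from $E$ into a Banach triple $E$-module, continuous or not, is a triple derivation;
\item every continuous local triple derivation from $E$ into a Banach triple $E$-module is a triple derivation;
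\item $E$ has no rank-one quotient of dimension greater than one.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(a)\Rightarrow(b)$ is trivial. For $(b)\Rightarrow(c)$, compose the mapping in Proposition \ref{p ex} with the quotient map, through which $E$ also acts on the module.

Assume $(c)$, and let $T:E\to X$ be a weak-local triple derivation with defect $B$. By Theorem \ref{t cube}, $T$ is a cube derivation. Let $J$ and $N$ be as in Lemma \ref{l sep}. By (F1), the induced cube derivation $E\to X/N$ is bounded. Its defect vanishes, by Lemma \ref{l defect} and Proposition \ref{p form} applied with each functional on $X/N$. Thus $B$ takes its values in $N$.

Apply $\theta$ to the Jordan identity in $E$, use \eqref{theta}, and subtract the Jordan identity in $E\oplus X$. This gives
\begin{align*}
B(a,b,\J xyz)+\J ab{B(x,y,z)}={}&B(\J abx,y,z)+\J{B(a,b,x)}yz\\
&-B(x,\J bay,z)-\J x{B(b,a,y)}z\\
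&+B(x,y,\J abz)+\J xy{B(a,b,z)}.
\end{align*}
Take $x=y=z=d\in J$. All the module products vanish, because $B(d,d,d)=0$ and $d$ annihilates $N$. By \eqref{cyc}, $B(d,w,d)=-2B(d,d,w)$ for all $w$. Hence
\begin{equation}\label{last}
B(a,b,d^{[3]})=2B\big(d,d,\J abd+\J bad\big)\qquad(a,b\in E,\ d\in J).
\end{equation}
The right-hand side is symmetric in $a$ and $b$. So $B$ is totally symmetric on $J\times J\times J$, and therefore vanishes there by \eqref{cyc}. Now \eqref{last} gives $B(E,E,J)=0$. By symmetry and \eqref{cyc}, $B$ vanishes whenever any of its arguments lies in $J$.

Consequently, for each $\phi\in X^*$, the form $\phi B$ descends to $E/J$ and satisfies \eqref{B} there. The quotient $E/J$ inherits $(c)$, and all its elements have finite spectrum. Proposition \ref{p form} gives $\phi B=0$. Hence $B=0$, and $T$ is a triple derivation.
\end{proof}

Condition $(c)$ holds for every JB-algebra, since the quotients of a JB-algebra are JB-algebras and the only one of rank one is $\R$. Likewise, the real C$^*$-algebras of rank one are $\R$, $\mathbb C$ and $\mathbb H$. So a real C$^*$-algebra satisfies $(c)$ exactly when it has no quotient isomorphic to $\mathbb C$ or $\mathbb H$.

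\begin{thebibliography}{99}

\bibitem{BC} L.J. Bunce, C.-H. Chu, Compact operations, multipliers and Radon--Nikod\'ym property in JB$^*$-triples, \emph{Pacific J. Math.} \textbf{153} (1992), 249--265.

\bibitem{BCP} M.J. Burgos, J.C. Cabello, A.M. Peralta, Weak-local triple derivations on C$^*$-algebras and JB$^*$-triples, \emph{Linear Algebra Appl.} \textbf{506} (2016), 614--627; arXiv:1604.04417.

\bibitem{BFGP} M. Burgos, F.J. Fern\'andez-Polo, J.J. Garc\'es, A.M. Peralta, Local triple derivations on C$^*$-algebras, \emph{Comm. Algebra} \textbf{42} (2014), 1276--1286; arXiv:1208.3093.

\bibitem{BFP} M. Burgos, F.J. Fern\'andez-Polo, A.M. Peralta, Local triple derivations on C$^*$-algebras and JB$^*$-triples, \emph{Bull. London Math. Soc.} \textbf{46} (2014), 709--724; arXiv:1303.4569.

\bibitem{CIL} C.-H. Chu, B. Iochum, G. Loupias, Grothendieck's theorem and factorization of operators in Jordan triples, \emph{Math. Ann.} \textbf{284} (1989), 41--53.

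\bibitem{Dal} H.G. Dales, \emph{Banach algebras and automatic continuity}, Oxford University Press, 2000.

\bibitem{FMP} F.J. Fern\'andez-Polo, A. Molino, A.M. Peralta, Local triple derivations on real C$^*$-algebras and JB$^*$-triples, \emph{Bull. Malays. Math. Sci. Soc.} \textbf{39} (2016), 941--955; arXiv:1309.0367.

\bibitem{IKR} J.M. Isidro, W. Kaup, A. Rodr\'iguez Palacios, On real forms of JB$^*$-triples, \emph{Manuscripta Math.} \textbf{86} (1995), 311--335.

\bibitem{JS} N.P. Jewell, A.M. Sinclair, Epimorphisms and derivations on $L^1(0,1)$ are continuous, \emph{Bull. London Math. Soc.} \textbf{8} (1976), 135--139.

\bibitem{John} B.E. Johnson, Local derivations on C$^*$-algebras are derivations, \emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 313--325.

\bibitem{Kad} R.V. Kadison, Local derivations, \emph{J. Algebra} \textbf{130} (1990), 494--509.

\bibitem{Loos} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, University of California, Irvine, 1977.

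\bibitem{Mack} M. Mackey, Local derivations on Jordan triples, \emph{Bull. London Math. Soc.} \textbf{45} (2013), 811--824; arXiv:1207.5394.

\bibitem{MP} J. Mart\'inez, A.M. Peralta, Separate weak$^*$-continuity of the triple product in dual real JB$^*$-triples, \emph{Math. Z.} \textbf{234} (2000), 635--646.

\bibitem{Neh} E. Neher, \emph{Jordan triple systems by the grid approach}, Lecture Notes in Math. 1280, Springer, 1987.

\bibitem{NM} M. Niazi, M.R. Miri, Local triple derivations from C$^*$-algebras into their iterated duals.

\bibitem{PR} A.M. Peralta, B. Russo, Automatic continuity of derivations on C$^*$-algebras and JB$^*$-triples, \emph{J. Algebra} \textbf{399} (2014), 960--977; arXiv:1208.0096.

\bibitem{Ring} J.R. Ringrose, Automatic continuity of derivations of operator algebras, \emph{J. London Math. Soc.} (2) \textbf{5} (1972), 432--438.

\bibitem{Sam} E. Samei, Approximately local derivations, \emph{J. London Math. Soc.} (2) \textbf{71} (2005), 759--778.

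\bibitem{TX} Y. Tian, J. Xu, Local and 2-local rigidity on C$^*$-algebras, arXiv:2612.09527.

\end{thebibliography}

\end{document}
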